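\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonsingular equations]{Hilbert's Tenth Problem for nonsingular equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a quartic equation
with nonsingular projective closure has a solution in integers.
In fact, for nonsingular equations of degree $d$ in sufficiently many unknowns,
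Hilbert's Tenth Problem has a positive answer
if and only if $d$ is odd or $d=2$.
We show also that one ordinary double point on the hyperplane section
at infinity is enough for undecidability,
whereas the problem in many unknowns is decidable when this section is smooth.
\end{abstract}

\maketitle

%****************************************************************************
\section{Introduction}
\label{introduction}

By the theorem of M.~Davis, H.~Putnam, J.~Robinson~\cite{dpr}
and Y.~Matiyasevich~\cite{matiyasevich},
every listable subset of $\Z$ is a projection
of the set of integer zeros of a polynomial.
Hence there is no algorithm that tests polynomial equations
for solvability in integers.
It is natural to ask which restrictions on the equations restore decidability.

One may restrict the degree.
C.~L.~Siegel~\cite{siegel} found an algorithm for degree~$2$,
and the case of degree~$3$ is open.
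Degree~$4$ is as hard as the general case, by an observation
of T.~Skolem~\cite{skolem}: one breaks an equation into quadratic equations
and adds their squares.
One may also restrict the number of unknowns.
For example, Z.-W.~Sun~\cite[Corollary~1.1]{sun} has shown
that the problem is undecidable for nine integer unknowns.

This paper concerns a geometric restriction,
the one under which Diophantine equations are most often studied.

\begin{definition}
A polynomial $f \in \Z[x_1,\dots,x_n]$ of degree $d \ge 1$
is {\em nonsingular} if the partial derivatives of the form
	$$x_0^d \, f(x_1/x_0,\dots,x_n/x_0)$$
have no common zero in $\PP^n(\C)$.
The {\em leading form} of $f$ is its homogeneous part of degree~$d$.
\end{definition}

Skolem's quartics are far from nonsingular:
a sum of squares is singular at each of its real zeros.
There is also a reason to hope for an algorithm in the nonsingular case.
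The leading form of a nonsingular polynomial has only finitely many
singular points in $\PP^{n-1}(\C)$.
So once $n$ is large in terms of $d$,
the circle method of B.~Birch~\cite{birch} applies,
and estimates the number of solutions in a large box
by a product of local densities.

We determine the degrees for which this hope is justified.

\begin{theorem}
\label{main}
There is an absolute constant $n_0$ such that the following hold.
Consider the problem of deciding whether a nonsingular polynomial
of degree $d$ in $n$ unknowns has a zero in $\Z^n$.
\begin{enumerate}
\item\label{evenpart}
If $d$ is even, $d \ge 4$, and $n \ge n_0$, then the problem is undecidable.
It remains so for the polynomials whose leading form has exactly one
singular point in $\PP^{n-1}(\C)$, that point being an ordinary double point.
\item\label{oddpart}
If $d$ is odd or $d=2$, and $n \ge (d-1)2^d+2$, then the problem is decidable.
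\item\label{smoothpart}
For any $d$, if $n \ge (d-1)2^d+2$, then the problem is decidable
for the polynomials whose leading form has no singular point.
\end{enumerate}
\end{theorem}

\begin{remark} \hfill
\begin{enumerate}
\item[(i)]
The new content is in~\eqref{evenpart}.
Parts~\eqref{oddpart} and~\eqref{smoothpart} are short deductions
from the theorems of Birch and Siegel.
They show that in many unknowns neither the condition on $d$
nor the double point can be removed from~\eqref{evenpart}.
\item[(ii)]
The double point is a singularity of the section at infinity only.
The hypersurface itself is smooth there,
and is simply tangent to the hyperplane at infinity.
\item[(iii)]
For each $d$, the theorem settles all but finitely many values of $n$.
We do not settle the remaining values,
which include the case of cubic surfaces.
\end{enumerate}
\end{remark}

Part~\eqref{evenpart} comes from the following result,
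which removes the singularities of an equation
without changing its integer solutions or raising an even degree $d \ge 4$.

\begin{theorem}
\label{smoothing}
There is an algorithm that takes as input an even integer $d \ge 4$,
a nonzero $f \in \Z[x_1,\dots,x_k]$ of degree at most $d$, where $k \ge 1$,
and an integer $n \ge 2k$,
and that outputs a nonsingular $g \in \Z[x_1,\dots,x_n]$ of degree $d$
such that
\begin{enumerate}
\item
projection to the first $k$ coordinates is a bijection
from the zeros of $g$ in $\Z^n$ to the zeros of $f$ in $\Z^k$, and
\item
the only singular point of the leading form of $g$ is $(0:\cdots:0:1)$,
and it is an ordinary double point.
\end{enumerate}
\end{theorem}

The closest earlier results known to us concern rational points.
B.~Poonen~\cite{poonen} reduced the problem of deciding whether a variety
over a number field has a rational point
to the case of smooth projective geometrically integral varieties.
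OpenAI~\cite{openai} recently gave a negative answer
to Hilbert's Tenth Problem over $\Q$,
and M.~Bhargava and A.~Burungale~\cite{bhargava-burungale}
proved that $\Z$ is diophantine over $\Q$.
Their Corollary~1.2 records undecidability both for quartics
and for smooth projective varieties.
But the quartics are not required to be nonsingular,
and the smooth varieties are not required to be hypersurfaces.
None of these results is used below,
and our method says nothing about rational solutions.

On the geometric side, S.~Kleiman and A.~Altman~\cite{kleiman-altman}
proved Bertini theorems that place a given projective scheme
inside a smooth hypersurface of large dimension and degree.
The arithmetic difficulty is that such a hypersurface
may have integer points outside the given scheme.

We overcome this by adjoining one unknown at a time.
We replace $f(y)$ by
	$$a(y,z)\,\bigl(q(y)-z\bigr) + f(y),$$
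where $q$ is a positive quadratic polynomial
and $a$ is a large positive polynomial of degree $d-2$.
At a real zero of the new polynomial, $z$ approximates $q(y)$
with an error less than $1$.
For integers the approximate equality is therefore exact, and $f(y)=0$.
This is an instance of the principle behind C.~Runge's method~\cite{runge}.
Since $q$ and $a$ need only satisfy inequalities,
they can be chosen in general position,
and then each replacement lowers the dimension of the singular locus.

%****************************************************************************
\section{Setup}
\label{setup}

Projective spaces and dimensions are taken over $\C$,
and $\dim \emptyset = -\infty$.
For a form $G$ in $m+1$ variables, possibly zero, let $\nabla G$
be its gradient, and define
	$$\Sing G = \{\, x \in \PP^m : \nabla G(x)=0 \,\}.$$
If $G$ has positive degree, then $G$ vanishes on $\Sing G$,
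by Euler's identity $x \cdot \nabla G = (\deg G) G$.
A property holds for a {\em general} form of a given degree
if it holds on a nonempty Zariski open subset of the space of such forms.

{}From here through Section~\ref{iteration}, fix an even integer $d=2e$
with $e \ge 2$.
Let $y=(y_1,\dots,y_k)$, where $k \ge 1$,
and write $|y|^2=y_1^2+\dots+y_k^2$.
For $f \in \Z[y]$ of degree at most $d$, define
	$$f^h(x_0,y) = x_0^d \, f(y/x_0), \qquad f^\infty(y) = f^h(0,y).$$
Thus $\Sing f^h \subseteq \PP^k$ and $\Sing f^\infty \subseteq \PP^{k-1}$.
We homogenize to degree $d$ even if $\deg f<d$, in which case $f^\infty=0$.

Fix such an $f$, and let $M$ be $1$ plus the sum of the absolute values
of its coefficients.

\begin{definition}
A quadratic form $Q \in \Z[y]$ is {\em large} if
	$$Q(y) \ge 2|y|^2 \qquad \text{for all $y \in \R^k$.}$$
A form $A \in \Z[x_0,y,z]$ of degree $d-2$ is {\em large} if
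	$$A(x_0,y,z) \ge M \, (x_0^2+|y|^2+z^2)^{e-1}
	\qquad \text{for all $(x_0,y,z) \in \R^{k+2}$.}$$
\end{definition}

\begin{lemma}
\label{dense}
The large forms $Q$ are Zariski dense in the space of quadratic forms in $y$.
The large forms $A$ are Zariski dense in the space of forms
of degree $d-2$ in $x_0,y,z$.
\end{lemma}

\begin{proof}
Let $T$ be a positive integer.
Forms of degree $d-2$ with coefficients in $[-T,T]$
are uniformly bounded on the unit sphere.
Hence there is an integer $N$ such that
	$$N (x_0^2+|y|^2+z^2)^{e-1} + A'$$
is large for every form $A'$ of degree $d-2$
with integer coefficients in $[-T,T]$.
So the coefficient vectors of large forms include grids
with arbitrarily many points on each side,
and no nonzero polynomial vanishes on all of these.
The same argument applies to $Q$.
\end{proof}

Given large $Q$ and $A$, define $q(y)=2+Q(y)$ and
\begin{equation}
\label{definitionofg}
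	g(y,z) = A(1,y,z)\,\bigl(q(y)-z\bigr) + f(y).
\end{equation}
Put $B = 2x_0^2+Q(y)-x_0z$.
Then
\begin{equation}
\label{formsofg}
	g^h = AB + f^h
	\qquad \text{and} \qquad
	g^\infty = A(0,y,z)\,Q + f^\infty.
\end{equation}

%****************************************************************************
\section{The integer zeros of $g$}
\label{zeros}

In this section $Q$ and $A$ are any large forms.

\begin{lemma}
\label{approximate}
If $(y,z) \in \R^{k+1}$ and $g(y,z)=0$, then $|q(y)-z|<1$.
\end{lemma}

\begin{proof}
Let $r=1+|y|^2$.
Each monomial in $y$ of degree at most $2e$ has absolute value at most $r^e$,
so $|f(y)|<Mr^e$.
Since $Q$ and $A$ are large,
	$$q(y) \ge 2r \qquad \text{and} \qquad A(1,y,z) \ge M(r+z^2)^{e-1}.$$
Suppose that $|q(y)-z| \ge 1$.
If $|z| \le r$, then $q(y)-z \ge r$ and $A(1,y,z) \ge Mr^{e-1}$.
If $|z|>r$, then $A(1,y,z) \ge Mr^{2e-2} \ge Mr^e$,
because $e \ge 2$ and $r \ge 1$.
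In both cases
	$$A(1,y,z)\,|q(y)-z| \;\ge\; Mr^e \;>\; |f(y)|,$$
so $g(y,z) \ne 0$.
\end{proof}

\begin{corollary}
\label{bijection}
The zeros of $g$ in $\Z^{k+1}$ are the points $(y,q(y))$
such that $y \in \Z^k$ and $f(y)=0$.
\end{corollary}

\begin{proof}
These points are zeros by~\eqref{definitionofg}.
Conversely, at an integer zero of $g$,
Lemma~\ref{approximate} shows that the integer $q(y)-z$ is $0$,
and then $f(y)=g(y,z)=0$.
\end{proof}

\begin{remark}
Corollary~\ref{bijection} holds also with $\Z$ replaced by any ring
of totally real algebraic integers,
since a nonzero element of such a ring has absolute value at least $1$
under some real embedding.
\end{remark}

%****************************************************************************
\section{A lemma of Bertini type}
\label{bertini}

Both forms in~\eqref{formsofg} are obtained from a fixed form
by adding a variable multiple of a quadratic form.
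The usual dimension count controls the singularities of such a sum.

\begin{lemma}
\label{generalmultiple}
Let $C$ and $F$ be forms of degrees $2$ and $d$ in $m+1$ variables,
with $F$ possibly zero.
Define
	$$W(C,F) = \{\, x \in \PP^m : C(x)=F(x)=0
		\text{ and } \nabla F(x) \in \C \cdot \nabla C(x) \,\}.$$
Let $Y$ be a constructible subset of $\{C=0\} - \Sing C$.
Then for a general form $A$ of degree $d-2$,
\begin{enumerate}
\item[(a)] $\Sing(AC+F) \subseteq W(C,F)$, and
\item[(b)] $\dim \bigl( Y \cap \Sing(AC+F) \bigr) \le \dim Y - 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calA$ be the vector space of forms of degree $d-2$.
For $x \in \PP^m$, let $\calA_x$ be the set of $A \in \calA$
such that $x \in \Sing(AC+F)$.
It is defined by the affine linear equations
\begin{equation}
\label{gradient}
	C(x) \nabla A(x) + A(x) \nabla C(x) = -\nabla F(x).
\end{equation}
Suppose that $Z \subseteq \PP^m$ is constructible,
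and that $\dim \calA_x \le \dim \calA - c$ for all $x \in Z$.
Then the set of pairs $(x,A)$ with $x \in Z$ and $A \in \calA_x$
has dimension at most $\dim Z + \dim \calA - c$.
Projecting to $\calA$, we find that for general $A$,
\begin{equation}
\label{count}
	\dim \bigl( Z \cap \Sing(AC+F) \bigr) \le \dim Z - c.
\end{equation}

(a)
Suppose that $C(x) \ne 0$.
Since $d-2 \ge 1$, the vector $v=\nabla A(x)$ takes every value in $\C^{m+1}$
as $A$ varies.
By Euler's identity, the left side of~\eqref{gradient} is
	$$L(v) := C(x)\,v + \frac{x \cdot v}{d-2}\,\nabla C(x).$$
We have $x \cdot L(v) = \frac{d}{d-2}\,C(x)\,(x \cdot v)$.
So $L(v)=0$ implies first that $x \cdot v=0$, and then that $v=0$.
Hence $L$ is invertible, and $\calA_x$ has codimension $m+1$.
By~\eqref{count} with $Z=\{C \ne 0\}$ and $c=m+1$,
for general $A$ every $x \in \Sing(AC+F)$ satisfies $C(x)=0$.
At such a point $AC+F$ vanishes, so $F(x)=0$,
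and \eqref{gradient} reads
\begin{equation}
\label{onquadric}
	A(x) \nabla C(x) = -\nabla F(x).
\end{equation}
Thus $x \in W(C,F)$.

(b)
For $x \in Y$, equation~\eqref{gradient} again reduces to~\eqref{onquadric}.
Since $\nabla C(x) \ne 0$, it allows at most one value of $A(x)$.
Apply~\eqref{count} with $Z=Y$ and $c=1$.
\end{proof}

%****************************************************************************
\section{Choice of $Q$}
\label{choiceofQ}

Let $s=\dim \Sing f^h$ and $t=\dim \Sing f^\infty$.
Define
	$$\Sigma = \{\, y \in \PP^{k-1} : (0:y) \in \Sing f^h \,\},$$
so $\dim \Sigma \le s$.

\begin{lemma}
\label{generalQ}
There is a large $Q$ with the following properties:
\begin{enumerate}
\item[(a)]
$\dim \bigl( \Sigma \cap \{Q=0\} \bigr) \le s-1$ and
$\dim \bigl( \Sing f^\infty \cap \{Q=0\} \bigr) \le t-1$.
\item[(b)]
If $y \in \C^k - \{0\}$ and $\lambda \in \C$ satisfy
$Q(y)=f^\infty(y)=0$ and $\nabla f^\infty(y) = \lambda \nabla Q(y)$,
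then $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general quadric contains no irreducible component of $\Sigma$
or of $\Sing f^\infty$, which gives~(a).
By Bertini's theorem \cite[III.10.9 and III.10.9.2]{hartshorne},
a general quadric is also transverse to the smooth (possibly empty)
quasi-projective variety $\{f^\infty=0\} - \Sing f^\infty$.
By Lemma~\ref{dense}, some large $Q$ has both properties.
In the situation of~(b), transversality forces $\nabla f^\infty(y)=0$.
Since $Q$ is positive definite, it is nondegenerate,
so $\nabla Q(y) \ne 0$.
Hence $\lambda=0$.
\end{proof}

Fix such a $Q$.
{}From now on, when forming the sets $W$ of Lemma~\ref{generalmultiple},
we regard $B$ and $f^h$ as forms in $(x_0,y,z)$,
and $Q$ and $f^\infty$ as forms in $(y,z)$.
Let $P \in \PP^{k+1}$ and $P^\infty \in \PP^k$ be the points
at which all coordinates except $z$ vanish.
Define the constructible sets
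	$$Y = W(B,f^h) - \{P\}, \qquad
	  Y^\infty = W(Q,f^\infty) - \{P^\infty\}.$$

\begin{lemma}
\label{dimensionofW}
We have $\dim Y \le s$ and $\dim Y^\infty \le t$.
\end{lemma}

\begin{proof}
Let $(x_0:y:z) \in Y$.
At this point $\nabla f^h = \lambda \nabla B$ for some $\lambda \in \C$, where
\begin{equation}
\label{gradientofB}
	\nabla B = \bigl( 4x_0-z,\ \nabla Q(y),\ -x_0 \bigr).
\end{equation}
Since $f^h$ does not involve $z$, the last coordinate gives $\lambda x_0=0$.

If $x_0 \ne 0$, then $\lambda=0$, so $(x_0:y) \in \Sing f^h \subseteq \PP^k$.
The equation $B=0$ determines $z$ from $x_0$ and $y$.
Hence these points form a set of dimension at most $s$.

If $x_0=0$, then $y \ne 0$, because $P$ has been removed.
We have $Q(y)=f^\infty(y)=0$,
and the middle coordinates give $\nabla f^\infty(y)=\lambda \nabla Q(y)$.
By Lemma~\ref{generalQ}(b), $\lambda=0$.
Thus the whole gradient of $f^h$ vanishes, and $y \in \Sigma \cap \{Q=0\}$.
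The coordinate $z$ contributes one more dimension,
so by Lemma~\ref{generalQ}(a) these points too
form a set of dimension at most $s$.

Finally, let $(y:z) \in Y^\infty$.
Then $y \ne 0$, and Lemma~\ref{generalQ}(b) shows that
$y \in \Sing f^\infty \cap \{Q=0\} \subseteq \PP^{k-1}$.
By Lemma~\ref{generalQ}(a), $\dim Y^\infty \le (t-1)+1=t$.
\end{proof}

%****************************************************************************
\section{The singularities of $g$}
\label{singularities}

\begin{proposition}
\label{onestep}
Given $f$, one can compute large forms $Q$ and $A$ such that
the polynomial $g$ of~\eqref{definitionofg} satisfies the following:
\begin{enumerate}
\item[(a)] $\dim \Sing g^h \le \dim \Sing f^h - 1$.
\item[(b)] $\dim \bigl( \Sing g^\infty - \{P^\infty\} \bigr)
		\le \dim \Sing f^\infty - 1$.
\item[(c)] $P^\infty$ is an ordinary double point of $g^\infty=0$.
In particular, $\deg g=d$.
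\end{enumerate}
\end{proposition}

\begin{proof}
Take $Q$ as in Lemma~\ref{generalQ}.
Since $Q$ is nondegenerate,
\eqref{gradientofB} shows that $\Sing B=\emptyset$,
and the only singular point of $Q$ as a form in $(y,z)$ is $P^\infty$.
So Lemma~\ref{generalmultiple} applies to $(B,f^h,Y)$
and to $(Q,f^\infty,Y^\infty)$.
The linear map $A \mapsto A(0,y,z)$ is onto the forms of degree $d-2$ in $(y,z)$.
Hence for general $A$ the conclusions of that lemma hold
for both forms in~\eqref{formsofg}.
By Lemma~\ref{dense}, we may take such an $A$ to be large.
Let $\alpha>0$ be its coefficient of $z^{d-2}$.

(a)
By Lemmas~\ref{generalmultiple} and~\ref{dimensionofW},
$\Sing g^h - \{P\}$ has dimension at most $s-1$.
At $(x_0,y,z)=(0,0,1)$, both $B$ and $\nabla f^h$ vanish,
so $\nabla g^h = \alpha \nabla B \ne 0$.
Thus $P \notin \Sing g^h$.

(b)
This follows directly from Lemmas~\ref{generalmultiple} and~\ref{dimensionofW}.

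(c)
In the chart $z=1$, the point $P^\infty$ is the origin, and
	$$g^\infty(y,1) = A(0,y,1)\,Q(y) + f^\infty(y)
	= \alpha\, Q(y) + (\text{terms of degree} \ge 3).$$
The quadratic part is nondegenerate.

We have shown that a suitable pair $(Q,A)$ exists.
For any given pair of forms with integer coefficients,
largeness can be tested by Tarski's decision procedure for $\R$~\cite{tarski},
and (a) and~(b) can be tested by elimination theory.
Condition~(c) holds for every large pair.
So a suitable pair can be found by trying all pairs in turn.
\end{proof}

%****************************************************************************
\section{Proof of Theorem~\ref{smoothing}}
\label{iteration}

Let $f_0=f$.
For $j \ge 1$, let $f_j$ be the polynomial in $k+j$ unknowns
that Proposition~\ref{onestep} produces from $f_{j-1}$.
Let $s_j=\dim \Sing f_j^h$ and $t_j=\dim \Sing f_j^\infty$.

Since $f \ne 0$, the set $\Sing f^h$ lies in a hypersurface of $\PP^k$,
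so $s_0 \le k-1$.
Also $t_0 \le k-1$, because $\Sing f^\infty \subseteq \PP^{k-1}$.
By induction, Proposition~\ref{onestep} gives
	$$s_j \le k-1-j \qquad \text{and} \qquad t_j \le \max\{k-1-j,\,0\}.$$

Now let $j=n-k$, so $j \ge k \ge 1$, and let $g=f_j$.
Then $g$ has degree $d$, and it is nonsingular because $s_j<0$.
Since $t_{j-1} \le 0$, parts~(b) and~(c) of Proposition~\ref{onestep}
show that the only singular point of $g^\infty$ is $(0:\cdots:0:1)$,
and that this is an ordinary double point.
The assertion about integer zeros follows from $j$ applications
of Corollary~\ref{bijection}.
\qed

\begin{corollary}
\label{listable}
For every listable set $S \subseteq \Z$ and every even $d \ge 4$,
there is a nonsingular polynomial of degree $d$
whose integer zeros have $S$ as their set of first coordinates.
\end{corollary}

\begin{proof}
By \cite{dpr} and~\cite{matiyasevich},
$S$ is the set of $u \in \Z$ for which a certain polynomial equation
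in $u$ and further unknowns has an integer solution.
Following Skolem, introduce a new unknown for each sum and product
formed in evaluating the polynomial.
This gives a system of equations of degree at most $2$.
Adjoin one more unknown $w$ and the equation $w=0$.
The sum of the squares of the polynomials in this system
is a polynomial $\Phi(u,y)$ of degree at most $4$ such that
\begin{equation}
\label{representation}
	u \in S \quad\iff\quad \Phi(u,y)=0 \text{ has an integer solution $y$.}
\end{equation}
Because of the term $w^2$, neither $\Phi$ nor any of its specializations
in $u$ is the zero polynomial.
Apply Theorem~\ref{smoothing} to $\Phi$.
\end{proof}

\begin{corollary}
There is no algorithm that decides whether a nonsingular polynomial
in $18$ unknowns, of arbitrary degree, has an integer zero.
\end{corollary}

\begin{proof}
Theorem~\ref{smoothing} reduces the problem for arbitrary polynomials
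in nine unknowns to this one,
and the former is undecidable by~\cite[Corollary~1.1]{sun}.
\end{proof}

%****************************************************************************
\section{Definite and indefinite leading forms}
\label{decidable}

In this section $d \ge 2$ is arbitrary,
and $f^\infty$ is the leading form of a polynomial $f$ of degree~$d$.
Call $f^\infty$ {\em indefinite} if it takes both signs on $\R^n$,
and {\em definite} if it has no zero on $\R^n - \{0\}$.

We use Birch's theorem~\cite{birch}
in its version for polynomials that need not be homogeneous.
The following statement is a consequence of the case
of one polynomial over $\Q$ of~\cite[Theorem~1.1]{frei-madritsch}.
See also~\cite{vanittersum}.

\begin{theorem}
\label{birch}
Let $f \in \Z[x_1,\dots,x_n]$ have degree $d \ge 2$,
and let $\sigma$ be the dimension of
$\{\, x \in \C^n : \nabla f^\infty(x)=0 \,\}$.
Suppose that
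\begin{enumerate}
\item[(a)] $n-\sigma>(d-1)2^d$,
\item[(b)] $f^\infty$ has a zero in $\R^n$ at which $\nabla f^\infty \ne 0$, and
\item[(c)] for each prime $p$, $f$ has a zero in $\Z_p^n$
at which $\nabla f \ne 0$.
\end{enumerate}
Then $f$ has a zero in $\Z^n$.
\end{theorem}

\begin{lemma}
\label{finite}
If $f$ is nonsingular, then $\Sing f^\infty$ is finite.
\end{lemma}

\begin{proof}
Let $f^h$ be the homogenization of $f$.
If $\Sing f^\infty$ had positive dimension,
then the form $(\partial f^h/\partial x_0)(0,x)$, of degree $d-1 \ge 1$,
would vanish at some point $x$ of it.
All partial derivatives of $f^h$ would then vanish at $(0:x)$.
\end{proof}

\begin{proposition}
\label{algorithm}
Let $n \ge (d-1)2^d+2$.
There is an algorithm that decides the existence of an integer zero
for nonsingular polynomials of degree $d$ in $n$ unknowns
whose leading form is definite or indefinite.
\end{proposition}

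\begin{proof}
Tarski's procedure tells us which case holds.
If $f^\infty$ is definite, then the real zeros of $f$ form a bounded set.
The same procedure finds a bound, and a finite search finishes the job.

Suppose that $f^\infty$ is indefinite.
By Lemma~\ref{finite}, $\sigma \le 1$,
so hypothesis~(a) of Theorem~\ref{birch} holds.
By the same lemma, the set $U=\{\, x \in \R^n : \nabla f^\infty(x) \ne 0 \,\}$
is obtained from $\R^n$ by deleting the origin
and finitely many lines through it.
Since $n \ge 3$, $U$ is connected.
By Euler's identity, $U$ contains every real point where $f^\infty \ne 0$.
So $f^\infty$ takes both signs on $U$, and has a zero there.
This is~(b).

If $f$ has a zero modulo every positive integer,
then by compactness it has a zero in each $\Z_p^n$.
Since $f$ is nonsingular, $\nabla f \ne 0$ at these zeros.
So (c) holds, and $f$ has an integer zero.
We may therefore search in parallel for an integer zero
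and for a modulus to which $f$ has no zero.
Exactly one of the two searches succeeds.
\end{proof}

%****************************************************************************
\section{Proof of Theorem~\ref{main}}

Fix a listable set $S \subseteq \Z$ that is not recursive,
and a polynomial $\Phi(u,y_1,\dots,y_k)$ as in~\eqref{representation}.
Let $n_0=2k$.
Suppose that $d \ge 4$ is even and $n \ge n_0$.
Given $u \in \Z$, apply Theorem~\ref{smoothing}
to the nonzero polynomial $\Phi(u,y) \in \Z[y]$.
It yields a nonsingular polynomial $g_u$ of degree $d$ in $n$ unknowns,
whose leading form has one ordinary double point and no other singularity.
Moreover, $g_u$ has an integer zero if and only if $u \in S$.
Since $g_u$ is computable from $u$ and $S$ is not recursive,
part~\eqref{evenpart} follows.

For $d=1$, parts~\eqref{oddpart} and~\eqref{smoothpart}
follow from the Euclidean algorithm.
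For $d=2$, they follow from Siegel's theorem~\cite{siegel}
that the solvability in integers of a quadratic equation is decidable.
Now let $d \ge 3$.
A nonzero form of odd degree is indefinite,
so Proposition~\ref{algorithm} gives~\eqref{oddpart}.
If a form is not indefinite, then each of its real zeros is an extremum,
and the gradient vanishes there.
So a leading form with no singular point is either definite or indefinite,
and Proposition~\ref{algorithm} gives~\eqref{smoothpart}.
\qed

%****************************************************************************
\begin{thebibliography}{DPR61}

\bibitem[BB26]{bhargava-burungale}
M.~Bhargava and A.~Burungale,
\emph{A Diophantine definition of $\Z$ in $\Q$},
preprint, 2026, arXiv:2611.16130.

\bibitem[Bir62]{birch}
B.~J. Birch, \emph{Forms in many variables},
Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem[DPR61]{dpr}
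M.~Davis, H.~Putnam, and J.~Robinson,
\emph{The decision problem for exponential diophantine equations},
Ann. of Math. (2) \textbf{74} (1961), 425--436.

\bibitem[FM17]{frei-madritsch}
C.~Frei and M.~Madritsch,
\emph{Forms of differing degrees over number fields},
Mathematika \textbf{63} (2017), 92--123.

\bibitem[Har77]{hartshorne}
R.~Hartshorne, \emph{Algebraic geometry},
Graduate Texts in Mathematics, vol.~52, Springer, New York, 1977.

\bibitem[vI20]{vanittersum}
J.-W.~M. van Ittersum,
\emph{Quantitative results on Diophantine equations in many variables},
Acta Arith. \textbf{194} (2020), 219--240.

\bibitem[KA79]{kleiman-altman}
S.~L. Kleiman and A.~B. Altman,
\emph{Bertini theorems for hypersurface sections containing a subscheme},
Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem[Mat70]{matiyasevich}
Yu.~V. Matiyasevich, \emph{The Diophantineness of enumerable sets},
Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

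\bibitem[Ope26]{openai}
OpenAI, \emph{Hilbert's tenth problem over the rational numbers},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Poo09]{poonen}
B.~Poonen, \emph{Existence of rational points on smooth projective varieties},
J. Eur. Math. Soc. \textbf{11} (2009), 529--543.

\bibitem[Run87]{runge}
C.~Runge,
\emph{\"Uber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen},
J. Reine Angew. Math. \textbf{100} (1887), 425--435.

\bibitem[Sie72]{siegel}
C.~L. Siegel, \emph{Zur Theorie der quadratischen Formen},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 21--46.

\bibitem[Sko38]{skolem}
T.~Skolem, \emph{Diophantische Gleichungen}, Springer, Berlin, 1938.

\bibitem[Sun26]{sun}
Z.-W. Sun,
\emph{On Hilbert's tenth problem over the integers with few unknowns},
preprint, 2026, arXiv:2609.01594.

\bibitem[Tar51]{tarski}
A.~Tarski, \emph{A decision method for elementary algebra and geometry},
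2nd ed., University of California Press, Berkeley, 1951.

\end{thebibliography}

\end{document}
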